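\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{\bf An elementary proof of the existence of subgaussian directions for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We present a short proof that every convex body $K$ in $\R^n$ of volume one, with barycenter at the origin, has a direction $x\neq0$ satisfying
$$|\{y\in K:\,|\langle y,x\rangle|\gr t\|\langle\cdot,x\rangle\|_1\}|\ls\exp(-ct^2),\qquad t\gr1,$$
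with an absolute constant $c>0$. This bound, due to Letwin and Mikulincer, contains the almost subgaussian estimates of Klartag and of Giannopoulos, Pajor and Paouris. The proof applies Jensen's inequality to sums of independent random points of $K$. It needs neither the theory of $L_q$--centroid bodies nor the Gaussian correlation inequality.
\end{abstract}

\section{Introduction}

Consider a convex body $K\subset\R^n$ of volume one whose barycenter is the origin, and write $\|\langle\cdot,x\rangle\|_q$ for the norm of $y\mapsto\langle y,x\rangle$ in $L_q(K)$. The body is called isotropic if $\|\langle\cdot,\theta\rangle\|_2$ has the same value $L_K$ for all unit vectors $\theta$. Every linear functional on $K$ has exponentially decaying tails, and V.~Milman asked whether at least one of them must have Gaussian tails, with constants independent of $K$ and $n$.

Klartag \cite{Kl} showed that this is so up to logarithmic factors, using the logarithmic Laplace transform. Giannopoulos, Pajor and Paouris \cite{GPP} obtained the tail bound $\exp(-ct^2/\log^2(t+1))$ by estimating covering numbers of the $L_q$--centroid bodies $Z_q(K)$. Their proof uses Ball's bodies, the log--concavity of quermassintegrals, Sudakov's inequality and the deviation inequality of Paouris \cite{Pa1}. The logarithmic loss was reduced by Giannopoulos, Paouris and Valettas \cite{GPV}, and it was recently removed by Letwin and Mikulincer \cite{LM}, who even found $9n/10$ orthonormal directions with two--sided estimates. They combine bounds for negative moments of the support function of $Z_q(K)$, which rest on \cite{Pa2}, with Royen's Gaussian correlation inequality \cite{Ro}. Their method is developed further in \cite{GPT}.

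In this note we obtain one subgaussian direction by elementary means.

\begin{theorem}\label{main}
For every isotropic convex body $K$ in $\R^n$ there is $\theta\in S^{n-1}$ such that
\begin{equation}\label{tail}
|\{y\in K:\,|\langle y,\theta\rangle|\gr t\|\langle\cdot,\theta\rangle\|_1\}|\ls\exp(-ct^2)
\end{equation}
for all $t\gr1$. Here $c>0$ is an absolute constant.
\end{theorem}

Since $\log(t+1)\gr\log2$ for $t\gr1$, this implies the main theorem of \cite{GPP}. Isotropy is only a normalization: if $K$ has volume one and barycenter $0$, choose $S\in SL(n)$ which makes $S(K)$ isotropic, apply the theorem to $S(K)$, and take $x=S^*\theta$.

The outline of the proof is taken from \cite{GPP}. One attaches a convex set to each dyadic level of the tail, and bounds the volume of the convex hull $T$ of these sets by discretizing the coefficients of a convex combination. The new step is to read the discretized coefficients as \emph{numbers of independent copies} of a random point of $K$. The sum of all these copies is a single log--concave random vector, which accounts for all the levels at once, and a crude volume bound for it is enough. We prove this bound in Section~2 and apply it to $T$ in Section~3. The theorem is deduced in Section~4.

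\begin{notation}
The Euclidean norm, unit ball and unit sphere of $\R^n$ are $\|\cdot\|_2$, $B_2^n$ and $S^{n-1}$, and $|\cdot|$ stands for volume. The symbols $c,C,c_0,C_1,\ldots$ are positive absolute constants. A random vector is called log--concave if it has a log--concave density. We quote two classical facts.
\begin{itemize}
\item[(P)] Marginals and convolutions of integrable log--concave functions are log--concave (Pr\'ekopa \cite{Pr}). Thus, sums of independent log--concave random vectors are log--concave, and so is $\langle Y,\theta\rangle$ when $Y$ is log--concave and $\theta\in S^{n-1}$.
\item[(B)] If $K$ is a convex body of volume one, then $\|\langle\cdot,x\rangle\|_1\gr c_0\|\langle\cdot,x\rangle\|_2$ for all $x\in\R^n$ (a consequence of Borell's lemma; see \cite[Appendix III]{MS}).
\end{itemize}
\end{notation}

\section{Weighted barycenters}

The following sets take the place of the centroid bodies. They are the zonoid trimmed regions of Koshevoy and Mosler \cite{KoM}, also studied under the name of metronoids by Huang and Slomka \cite{HS}.

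\begin{definition}
For an integrable random vector $Y$ in $\R^n$ and $p\gr0$, let
$$M_p(Y)=\{\E(WY):\ W\text{ a random variable},\ 0\ls W\ls e^p,\ \E W=1\}.$$
\end{definition}

Replacing $W$ by $\E(W\mid Y)$, we may always take $W$ to be a function of $Y$, so $M_p(Y)$ depends only on the law of $Y$. This set is convex, increases with $p$, contains $\E Y$, and satisfies $M_p(aY)=aM_p(Y)$ for all $a\in\R$. The choice $W={\bf 1}_A/\PP(A)$ gives
\begin{equation}\label{cond}
\E(Y\mid A)\in M_p(Y)\qquad\text{whenever }\PP(A)\gr e^{-p}.
\end{equation}
Moreover, if $Y$ and $Y'$ are independent, then
\begin{equation}\label{sum}
M_p(Y)+M_q(Y')\subseteq M_{p+q}(Y+Y').
\end{equation}
Indeed, let $W$ and $W'$ be admissible weights which are functions of $Y$ and $Y'$ respectively. Then $0\ls WW'\ls e^{p+q}$, $\E(WW')=1$ and $\E(WW'(Y+Y'))=\E(WY)+\E(W'Y')$. An inclusion of this kind for centroid bodies is used, for another purpose, in \cite{KlM}.

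For $p=0$, the first assertion below is Fradelizi's inequality \cite{Fr} with $4^n$ in place of $e^n$. The second is an analogue of the upper bound for $|Z_n(K)|$ in \cite{Pa1}. Applying Jensen's inequality to a negative power of the density is a known device; see, for instance, \cite{Paf}.

\begin{lemma}\label{jensen}
Let $Y$ be a random vector in $\R^n$ with log--concave density $f$, and let $p\gr0$. Then
\begin{equation}\label{level}
f(z)\gr4^{-n}e^{-2p}\sup f\qquad\text{for every }z\in M_p(Y).
\end{equation}
Consequently, if $r>0$ and $\E\|Y\|_2^2\ls r^2/2$, then
\begin{equation}\label{vol}
|M_p(Y)|\ls2\cdot4^ne^{2p}\,|rB_2^n|.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=\E(WY)$, with $W$ as in the definition. The function $f^{-1/2}$ is convex on the convex set $\{f>0\}$, which contains $Y$ almost surely. By Jensen's inequality for the probability measure $W\,d\PP$, we have $f(z)>0$ and
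$$f(z)^{-1/2}\ls\E\big(Wf(Y)^{-1/2}\big)\ls e^p\int_{\R^n}\sqrt{f(y)}\,dy.$$
Multiplying by $\sqrt{f(u)}$, for any $u\in\R^n$, and using log--concavity, we get
$$\sqrt{\frac{f(u)}{f(z)}}\ls e^p\int_{\R^n}\sqrt{f(u)f(y)}\,dy\ls e^p\int_{\R^n}f\Big(\frac{u+y}{2}\Big)dy=2^ne^p.$$
This is \eqref{level}. Integrating it over $M_p(Y)$ gives $|M_p(Y)|\sup f\ls4^ne^{2p}$. By Markov's inequality, $\frac12\ls\PP(Y\in rB_2^n)\ls|rB_2^n|\sup f$, and \eqref{vol} follows.
\end{proof}

\section{Volume of the convex hull}

Let $X$ be a log--concave random vector in $\R^n$ with $\E X=0$ and $\E\|X\|_2^2=n$. Let $m$ be the power of two with $n\ls m^2<4n$, and set $J=\{\pm1,\pm2,\pm4,\ldots,\pm m\}$. Note that
\begin{equation}\label{geom}
\sum_{k\in J}k^2\ls\tfrac83m^2\ls11n.
\end{equation}
We consider the symmetric convex set
\begin{equation}\label{defT}
T={\rm conv}\Big(\bigcup_{k\in J}\frac1kM_{k^2}(X)\Big).
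\end{equation}
The next estimate is the counterpart of the volume bound for the subgaussian body, which is derived in \cite{GPT} from the Gaussian correlation inequality.

\begin{proposition}\label{hull}
We have $|T|\ls|C_1B_2^n|$, where $C_1$ is an absolute constant.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the set of all families $N=(N_k)_{k\in J}$ of positive integers with $\sum_kN_kk^2\ls12n$. Such a family is determined by the set of its partial sums $\sum_{j\ls k}N_j$, which is a subset of $\{1,\ldots,12n\}$. Hence $\mathcal N$ has at most $2^{12n}$ elements. Take independent copies $X_{k,i}$ of $X$, and for $N\in\mathcal N$ put
$$Y_N=\sum_{k\in J}\sum_{i=1}^{N_k}kX_{k,i}.$$
We claim that
\begin{equation}\label{cover}
nT\subseteq\bigcup_{N\in\mathcal N}M_{12n}(Y_N).
\end{equation}

Let $x\in T$. Since the sets $M_{k^2}(X)$ are convex, we can write $x=\sum_k\lambda_kz_k/k$ with $z_k\in M_{k^2}(X)$, $\lambda_k\gr0$ and $\sum_k\lambda_k=1$. Define
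$$N_k=\Big\lfloor\frac{n\lambda_k}{k^2}\Big\rfloor+1\qquad\text{and}\qquad z_k'=\frac{n\lambda_k}{N_kk^2}\,z_k.$$
By \eqref{geom}, $\sum_kN_kk^2\ls n+11n$, so $N\in\mathcal N$. The point $z_k'$ lies on the segment from $0=\E X$ to $z_k$, so it belongs to $M_{k^2}(X)$. Repeated use of \eqref{sum} now gives
$$nx=\sum_{k\in J}\sum_{i=1}^{N_k}kz_k'\ \in\ \sum_{k\in J}\sum_{i=1}^{N_k}M_{k^2}(kX_{k,i})\ \subseteq\ M_{12n}(Y_N),$$
which proves \eqref{cover}.

Each $Y_N$ is log--concave by (P). Its summands are independent and centered, so
$$\E\|Y_N\|_2^2=n\sum_{k\in J}N_kk^2\ls12n^2\ls(5n)^2/2.$$
From \eqref{cover} and \eqref{vol} we conclude that
$$|nT|\ls2^{12n}\cdot2\cdot4^ne^{24n}\,|5nB_2^n|,$$
and it remains to divide by $n^n$.
\end{proof}

\section{Proof of the Theorem}

Let $X$ be uniformly distributed on $K'=K/L_K$. Then $\E X=0$ and $\E\|X\|_2^2=n$, so Proposition~\ref{hull} applies. With $R=2C_1$, it shows that some point of $RB_2^n$ lies outside the symmetric convex set $T$. Separating this point from $T$, we find $\theta\in S^{n-1}$ such that $|\langle z,\theta\rangle|\ls R$ for all $z\in T$. Put $\xi=\langle X,\theta\rangle$. By \eqref{cond} and \eqref{defT}, for $k=1,2,4,\ldots,m$ we have
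\begin{equation}\label{key}
|\E(\xi\mid A)|\ls Rk\qquad\text{whenever }\PP(A)\gr e^{-k^2}.
\end{equation}
In particular, neither $\{\xi>Rk\}$ nor $\{\xi<-Rk\}$ can have probability $e^{-k^2}$ or more:
\begin{equation}\label{dyadic}
\PP(\pm\xi>Rk)<e^{-k^2},\qquad k=1,2,4,\ldots,m.
\end{equation}
Next, for $y\in K'$ the set $\frac12(K'+y)$ is contained in $K'$, has barycenter $y/2$, and contains $X$ with probability $2^{-n}\gr e^{-m^2}$. So \eqref{key} gives $|\langle y,\theta\rangle|\ls2Rm$, that is, $|\xi|\ls2Rm$. It follows that
\begin{equation}\label{subg}
\PP(|\xi|\gr Rs)\ls2e^{-s^2/4}\qquad\text{for all }s\gr0.
\end{equation}
Indeed, the right side exceeds $1$ if $s\ls1$, the left side vanishes if $s>2m$, and otherwise we use \eqref{dyadic} with $k<s\ls2k$.

Let $a=\E|\xi|$. The left side of \eqref{tail} is $P(t):=\PP(|\xi|\gr ta)$. Since $\E\xi^2=1$, fact (B) gives $a\gr c_0$, and \eqref{subg} yields
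\begin{equation}\label{two}
P(t)\ls2e^{-c_1t^2},\qquad c_1=c_0^2/(4R^2).
\end{equation}
Only the factor $2$ remains to be removed. By (P), $\xi$ has a log--concave density $g$, and \eqref{level} in dimension one with $p=0$ gives $g(0)\gr\frac14\sup g$. Hence $g(s/2)\gr\sqrt{g(0)g(s)}\gr g(s)/2$ for all $s$, and by Markov's inequality
$$\PP(|\xi|<a)=\frac12\int_{-2a}^{2a}g(s/2)\,ds\gr\frac14\,\PP(|\xi|<2a)\gr\frac18.$$
Thus, for $t\gr1$ we have $P(t)^6\ls(7/8)^6<1/2$. Multiplying this by \eqref{two} gives $P(t)^7\ls e^{-c_1t^2}$, which is \eqref{tail} with $c=c_1/7$. \hfill$\Box$

\medskip

Integrating \eqref{subg}, we also obtain the moment form of the theorem:
\begin{equation}\label{mom}
\|\langle\cdot,\theta\rangle\|_q\ls C\sqrt q\,\|\langle\cdot,\theta\rangle\|_2\qquad\text{for all }q\gr2.
\end{equation}

\begin{remark}
Let $X$ be any centered log--concave random vector in $\R^n$ with identity covariance. The proof of \eqref{dyadic} is unchanged, so \eqref{subg} holds for $s\ls2m$. For larger $s$, use that $G(s)=\PP(\xi>Rs)$ is log--concave by (P). From \eqref{dyadic} we have $G(m)\ls e^{-m^2}$ and $G(-m)\gr1-e^{-1}\gr e^{-m^2/2}$. Concavity of $\log G$ then gives $G(s)\ls e^{-sm/4}$ for $s\gr m$. The same applies to $-\xi$, and therefore
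$$\PP(|\xi|\gr Rs)\ls2\exp\big(-\tfrac14\min\{s^2,s\sqrt n\}\big)\qquad\text{for all }s\gr0.$$
By integration, $(\E|\xi|^q)^{1/q}\ls C(\sqrt q+q/\sqrt n)$ for $q\gr2$. So every isotropic log--concave measure has a direction which satisfies \eqref{mom} in the range $2\ls q\ls n$.
\end{remark}

\end{document}
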